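\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}

\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\eps{\varepsilon}
\newcommand\vol{\operatorname{vol}}

\advance\textwidth2\oddsidemargin
\title{The asymptotic size of a random Kostka number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Choose two partitions $\lambda$ and $\mu$ of $n$ uniformly at random, conditioned on the Kostka
number $K_{\lambda\mu}$ being non-zero. We show that $n^{-7/8}\log K_{\lambda\mu}$ converges in
distribution to a positive random variable with no atoms, which answers a question of Melczer,
Michelen and Mukherjee. We also give a formula for $\log K_{\lambda\mu}$, with a power-saving
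error term, in terms of the partial sums of $\lambda-\mu$.
\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ and $\mu=(\mu_1\ge\mu_2\ge\dots)$ be partitions
of~$n$, padded with zeros. A \emph{tableau\/} of shape $\lambda$ is a filling of the Young diagram
of $\lambda$ with positive integers that increase weakly along rows and strictly down columns.
It has \emph{content\/} $\mu$ if each $k$ appears exactly $\mu_k$ times. The \emph{Kostka number\/}
$K_{\lambda\mu}$ is the number of tableaux of shape $\lambda$ and content~$\mu$. We define the
\emph{gaps\/} of the pair by
\[
 G_k=\sum_{i=1}^k(\lambda_i-\mu_i).
\]
It is classical that $K_{\lambda\mu}>0$ if and only if every gap is non-negative, that is,
$\lambda$ \emph{dominates\/}~$\mu$.

Macdonald~\cite{mac} asked how likely it is that one random partition dominates another.
Pittel showed that the probability tends to zero~\cite{pit1} and later gave a rate~\cite{pit2}, and
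Melczer, Michelen and Mukherjee~\cite{mmm} gave a polynomial upper bound. So almost all Kostka
numbers vanish. In~\cite{mmm} (Question~17) it is asked how the remaining ones behave: what is the
typical behaviour of $K_{\lambda\mu}$, conditioned on being positive? We know of no earlier result
that determines even the order of $\log K_{\lambda\mu}$. The large deviation estimates
of~\cite{bgh} concern the scale of the square of the number of rows, and the answer
turns out to be of smaller order than this.

Let $N$ be the integer nearest to $\sqrt{6n}/\pi$ and let $\ell=\lceil N(\log N)^2\rceil$. For
$x\in\Z$ put
\[
 F_\lambda(x)=|\{i\ge1:\lambda_i-i\ge x\}|,\qquad \varphi(x)=N\log(1+e^{-x/N}).
\]
The function $\varphi$ describes the limit shape of a random partition~\cite{ver}. We call $\lambda$
\emph{regular\/} if it has at most $\ell$ parts, each of size at most~$\ell$, and
$|F_\lambda(x)-\varphi(x)|\le\sqrt N\log N$ for all $x\in\Z$. Our first result is deterministic.

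\begin{theorem}\label{t:1}
 There is a constant $\delta>0$ such that, uniformly over regular partitions $\lambda$ and $\mu$
 of $n$ with $K_{\lambda\mu}>0$,
 \[
  \log K_{\lambda\mu}=\pi\sqrt{\tfrac23}\,\sum_{k\ge1}e^{-k/2N}\sqrt{G_k}+O(n^{7/8-\delta}).
 \]
\end{theorem}

To describe the gaps of a random pair we need a Gaussian process conditioned to stay positive.
Write $p(x)=1/(1+e^x)$. Call a random $C^1$ function \emph{free\/} if its derivative has independent
centred Gaussian increments, the increment over $[x,x']$ having variance $\int_x^{x'}2p(1-p)$.
A \emph{bridge\/} on an interval is a free function conditioned on its value and its derivative at
both ends. If both end values are positive then, as we shall see, the bridge has a positive chance
of being positive throughout, and conditioning on this gives a \emph{positive bridge}. A random
$C^1$ function $Y\colon\R\to(0,\infty)$ is \emph{admissible\/} if
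\begin{enumerate}[label=(\roman*)]
\item for each integer $m\ge1$, given $Y$ outside $(-m,m)$, the restriction of $Y$ to $[-m,m]$ is
the positive bridge with the matching boundary data;
\item the variables $e^{|j|/2}Y(j)$, their reciprocals, and the variables $e^{|j|/2}Y'(j)$, for
$j\in\Z$, form a tight family.
\end{enumerate}

\begin{theorem}\label{t:2}
 An admissible $Y$ exists and its law is unique. Let $(\lambda,\mu)$ be uniformly distributed over
 the pairs of partitions of $n$ with $K_{\lambda\mu}>0$. Then $\lambda$ and $\mu$ are regular with
 probability $1-o(1)$, and
 \[
  \frac{\log K_{\lambda\mu}}{N^{7/4}}\ \longrightarrow\
  \pi\sqrt{\tfrac23}\int_{-\infty}^\infty p(x)\sqrt{(1-p(x))Y(x)}\,dx
 \]
 in distribution. The limit is almost surely finite and positive, and has no atoms.
\end{theorem}

Thus a typical non-zero Kostka number is $\exp\{\Theta(n^{7/8})\}$, and the constant in the
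exponent remains random in the limit.

Our lower bound resembles the count of prefix normal words by Balister and Gerke~\cite{bg}. They
satisfy a system of inequalities on prefixes by giving each letter a bias that depends on its
position, and obtain their count from the entropy of the biased word. A Kostka number is essentially
a count of tableaux whose contents obey inequalities on prefixes, and we bound it from below using
a biased random tableau, with the bias near row $k$ tuned to~$G_k$. Their square-root bias is used in Claim~2, and their
induction over geometrically growing scales has a parallel in Claim~3, both in the proof of Theorem~\ref{t:2}.

Several other ideas are borrowed. Passing from entropy to an exact coefficient by means of capacity
follows work on contingency tables~\cite{bar,blp} and on Kostant's partition function~\cite{lm}.
Conditioning independent variables to obtain a random partition goes back to Fristedt~\cite{fri},
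and dominance conditions were treated as integrated random walks in~\cite{bdgjs}. The moment
induction and the uniqueness argument below are of a kind familiar from quasi-stationary
distributions~\cite{cv} and Gibbs measures~\cite{geo}.

\section{Proofs}

Throughout, $n$ is large and $c$, $C$ are positive constants that may change from line to line.
Extend $F_\lambda$ to $\R$ by linear interpolation and put
\[
 V=F_\lambda-F_\mu,\qquad \Gamma(x)=\int_x^\infty V.
\]
For $x\in\Z$ we have
\[
 \int_x^\infty F_\lambda=\sum_{i\ge1}\big(\lambda_i-i+\tfrac12-x\big)_+
 =\max_{k\ge0}\sum_{i=1}^k\big(\lambda_i-i+\tfrac12-x\big),
\]
and when $x=\lambda_k-k$ the maximum is attained at~$k$. It follows that
\begin{equation}\label{e:sand}
 \Gamma(\lambda_k-k)\le G_k\le\Gamma(\mu_k-k),
\end{equation}
and that $\lambda$ dominates $\mu$ if and only if $\Gamma\ge0$ on~$\Z$.

For a tableau $T$ of shape $\lambda$, let $D_k(T)$ be the number of entries greater than $k$ in the
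first $k$ rows. The number of entries that are at most $k$ is then
$\lambda_1+\dots+\lambda_k-D_k(T)$, so $T$ has content $\mu$ if and only if $D_k(T)=G_k$ for all~$k$.
The \emph{displacement\/} of a cell is its entry minus the index of its row. Displacements are
non-negative and increase weakly along both rows and columns, and every such array comes from a
tableau. Their sum is the \emph{volume\/} $\vol(T)=\sum_kD_k(T)$.

We need the following known results. Here $s_\lambda$ is the Schur polynomial, that is, the
generating function of tableaux of shape $\lambda$ by content.
\begin{enumerate}[label=K\arabic*)]
\item\label{K1} If $\kappa$ has at most $m$ parts, then the sum of $q^{\vol(T)}$ over tableaux of
shape $\kappa$ with entries at most $m$ is
$\prod_{1\le i<j\le m}(1-q^{\kappa_i-\kappa_j+j-i})/(1-q^{j-i})$; see \cite[I.3, Example~1]{mac}.
\item\label{K2} If $\lambda$ dominates $\mu$ and both have at most $m$ parts, then
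\[
 K_{\lambda\mu}\ge\prod_{i=1}^m\frac1{e(\mu_i+1)}\cdot
 \inf_{x_1,\dots,x_m>0}\frac{s_\lambda(x_1,\dots,x_m)}{x_1^{\mu_1}\cdots x_m^{\mu_m}}.
\]
Indeed, Huh, Matherne, M\'esz\'aros and St.~Dizier~\cite{hmms} proved that $s_\lambda$ becomes
Lorentzian when each monomial $x^\alpha$ is divided by~$\alpha!$. For any homogeneous polynomial
with this property, Br\"and\'en, Leake and Pak~\cite{blp} proved that the coefficient of $x^\mu$ is
at least the corresponding infimum times $\prod_i\mu_i^{\mu_i}/(1+\mu_i)^{1+\mu_i}$.
\item\label{K3} If non-negative functions on a finite distributive lattice satisfy
$f_1(P)f_2(P')\le f_3(P\vee P')f_4(P\wedge P')$ for all $P,P'$, then
$\sum f_1\sum f_2\le\sum f_3\sum f_4$; see~\cite{ad}.
\item\label{K4} If $T$ is a random element of a finite set, with entropy $H(T)$ in natural units,
then $\log\sum e^{w}\ge H(T)+\E w(T)$ for every function~$w$. Equality holds when the law of $T$ is
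proportional to~$e^w$.
\item\label{K5} If a probability measure $\Q$ has relative entropy at most $h$ with respect
to~$\Prb$, and $\Q(\cE)\ge\frac12$, then $\Prb(\cE)\ge e^{-2h}/4$.
\end{enumerate}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:1}.]
We begin with some estimates that will serve for both bounds. As $\lambda$ and $\mu$ are regular,
$V$ vanishes outside $[-\ell,\ell]$. So by~\eqref{e:sand},
\begin{equation}\label{e:max}
 \max_kG_k\le N^{3/2+o(1)}\qquad\text{and}\qquad\sum_kG_k\le N^{5/2+o(1)}.
\end{equation}
Set
\[
 \gamma=10^{-3},\qquad L=\lceil N^{0.78}\rceil,\qquad M=\lceil N^{0.81}\rceil,\qquad
 k_0=\lceil N^{1-\gamma}\rceil,
\]
and let $k_1$ be the least integer with $k_1\ge\gamma N\log N$ and $k_1\equiv k_0\pmod M$. Cut the
rows in $(k_0,k_1]$ into \emph{sections\/} $(a,a+M]$, and write $\rho_a=e^{-a/N}$. Note that
$\rho_a\ge N^{-\gamma}$.

The inverse function of $\varphi$ is $f(y)-y$, where $f(y)=-N\log(1-e^{-y/N})$. Put
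$s(y)=-f'(y)=1/(e^{y/N}-1)$. For $y\ge k_0/2$ we have $s(y)\le2N^\gamma$ and
$f''(y)=O(N^{2\gamma-1})$. Since $F_\lambda(\lambda_k-k)=k$, regularity gives
\begin{equation}\label{e:shape}
 \lambda_k=f(k)+O(N^{0.502})\qquad\text{for }k\ge k_0,
\end{equation}
and the same holds for~$\mu_k$. Hence, for each section and for $a\le k\le a+2M$,
\begin{equation}\label{e:local}
 G_k=G_a+O(N^{1.32}),\qquad \lambda_k=f(a)-s(a)(k-a)+O(N^{0.63}).
\end{equation}
Let $E=N^{7/4-\gamma/3}$. By~\eqref{e:max}, the terms with $k\le k_0$ or $k>k_1$ contribute $O(E)$
to the sum in the theorem. As $\pi\sqrt{2/3}=2\sqrt{\zeta(2)}$, it is enough by~\eqref{e:local} to
prove that
\begin{equation}\label{e:goal}
 \log K_{\lambda\mu}=\sum_a2M\sqrt{\zeta(2)\rho_aG_a}+O(E),
\end{equation}
where the sum is over the sections.

For an interval $B$ of rows, let $Z_B(\eps)$ be the sum of $e^{-\eps\vol}$ over all ways of filling
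the rows of $\lambda$ in $B$, as a tableau, with entries from~$B$.

{\bf Claim 1:} If $B$ consists of $m\ge L$ rows of the section $(a,a+M]$, and
$N^{-0.751}\le\eps\le N^{-0.749}$, then
\[
 \log Z_B(\eps)=\zeta(2)\rho_am/\eps+O(mN^{0.725}).
\]

Let $\psi(y)=-\log(1-e^{-y})$. This function is decreasing and has integral $\zeta(2)$ over
$(0,\infty)$. By~\ref{K1},
\[
 \log Z_B(\eps)=\sum_{i<j\text{ in }B}\Big(\psi\big(\eps(j-i)\big)
 -\psi\big(\eps(\lambda_i-\lambda_j+j-i)\big)\Big).
\]
Put $\alpha=1+s(a)$. The numbers $\lambda_i-\lambda_j+j-i$ and $\alpha(j-i)$ are both at least~$1$,
and they differ by $O(N^{0.63})$. As $\psi$ is monotone and $\psi(\eps)=O(\log N)$, replacing the
first by the second changes the sum over~$j$, for fixed~$i$, by $O(N^{0.63}\log N)$. For
$0<y\le\frac12$, comparison with integrals gives
\[
 \sum_{d=1}^{m-1}(m-d)\psi(yd)=m\sum_{d\ge1}\psi(yd)-\sum_{d\ge1}\min(d,m)\psi(yd)
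 =\frac{\zeta(2)m}y+O\big(m\log\tfrac1y+y^{-2}\big).
\]
Apply this with $y=\eps$ and with $y=\alpha\eps$. Since $1-1/\alpha=\rho_a$ and
$\eps^{-2}\le mN^{0.722}$, the claim follows.

Next we reduce the lower bound to an entropy calculation. Suppose $T$ is a random tableau of
shape $\lambda$, with entries at most~$\ell$, such that
\begin{equation}\label{e:prefix}
 \E D_k(T)\le G_k\qquad\text{for all }k.
\end{equation}
We apply \ref{K2} with $m=\ell$. As $s_\lambda$ is symmetric and $\mu$ is decreasing, the infimum may
be taken over $x_1\ge\dots\ge x_\ell$. For such $x$, \ref{K4} and summation by parts give
\[
 \log\frac{s_\lambda(x)}{x^\mu}\ge H(T)+\sum_{k<\ell}\big(G_k-\E D_k(T)\big)\log\frac{x_k}{x_{k+1}}
 \ge H(T).
\]
Therefore
\begin{equation}\label{e:ent}
 \log K_{\lambda\mu}\ge H(T)-O(\ell\log n).
\end{equation}

We now construct $T$. Call a section \emph{active\/} if $G_a\ge N^{3/2-\gamma}$. The other sections
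contribute $O(E)$ to~\eqref{e:goal}. For an active section put
\[
 g_a=(1-N^{-\gamma})G_a,\qquad \eps_a=\sqrt{\zeta(2)\rho_a/g_a}.
\]
Choose a residue $\omega$ modulo $L$ uniformly at random. A \emph{block\/} is an interval
$B=(b,b+L]$ with $b\equiv\omega$ that lies inside an active section. Given~$\omega$, fill the blocks
independently, using entries from $B$ in the block~$B$, and giving each filling $T_B$ probability
$e^{-\eps_a\vol(T_B)}/Z_B(\eps_a)$. If row $i$ is in no block, fill it with copies of~$i$. The result
is a tableau $T$ of shape~$\lambda$.

The function $\log Z_B$ is convex, and its derivative at $\eps_a$ is $-\E\vol(T_B)$. We bound this
derivative by the difference quotients between $\eps_a$ and $\eps_a(1\pm N^{-0.012})$. All three
points are in the range of Claim~1, and we obtain
\begin{equation}\label{e:vol}
 \E\vol(T_B)=L\big(g_a+O(N^{1.49})\big).
\end{equation}
By the equality case of~\ref{K4},
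\begin{equation}\label{e:HB}
 H(T_B)=\log Z_B(\eps_a)+\eps_a\E\vol(T_B)=L\big(2\sqrt{\zeta(2)\rho_ag_a}+O(N^{0.741})\big).
\end{equation}

To verify \eqref{e:prefix} we compare different blocks in one section. Let $\kappa$ be the shape of
the block $(b,b+L]$, and for $1\le i\le r\le L$ let $P_{i,r}$ count the entries at most $b+r$ in its
$i$th row. This identifies the fillings with the integer arrays satisfying
\[
 P_{i,r+1}\ge P_{i,r}\ge P_{i+1,r+1},\qquad P_{i,L}=\kappa_i.
\]
We have $D_{b+r}=\sum_{i\le r}(\kappa_i-P_{i,r})$, and the probability of $P$ is proportional to
$w(P)=\exp\{\eps_a\sum P_{i,r}\}$. The interlacing conditions are preserved by entrywise maxima and
minima, and $w(P)w(P')=w(P\vee P')w(P\wedge P')$. If $\kappa\le\kappa'$ entrywise, and $P$ and $P'$
have top rows $\kappa$ and $\kappa'$, then so do $P\wedge P'$ and $P\vee P'$ respectively. Apply
\ref{K3}, taking $f_4$ and $f_2$ to be $w$ restricted to these two top rows, $f_1=P_{i,r}f_4$ and
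$f_3=P_{i,r}f_2$. This shows that $\E P_{i,r}$ is an increasing function of~$\kappa$. Also, adding a
constant to $\kappa$ adds the same constant to $\E P_{i,r}$.

By \eqref{e:local}, the shapes of two intervals of $L$ rows in one section differ by a constant plus
$O(N^{0.63})$. So for each~$r$, their values of $\E D_{b+r}$ differ by $O(LN^{0.63})=O(N^{1.41})$.
Now fix $k$ in an active section. As $\omega$ varies, $k$ occupies each position $r$ of a block at
most once, and $D_k(T)=0$ whenever $k$ lies in no block. Comparing with one fixed interval $B$ of
$L$ rows in the section, we get
\[
 \E D_k(T)\le\tfrac1L\E\vol(T_B)+O(N^{1.41})\le g_a+O(N^{1.49})\le G_k.
\]
Here we used \eqref{e:vol}, \eqref{e:local} and $G_a-g_a\ge N^{1.498}$. For all other $k$ we have
$D_k(T)=0$, so \eqref{e:prefix} holds.

For every $\omega$, each active section contains at least $M/L-2$ blocks. Thus by \eqref{e:HB},
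\[
 H(T)\ge H(T\mid\omega)\ge\sum_a2M\sqrt{\zeta(2)\rho_aG_a}-O(E),
\]
and \eqref{e:ent} gives the lower bound in~\eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:1}.]
Let $T$ have shape $\lambda$ and content~$\mu$, so that $\vol(T)=\sum G_k\le N^{5/2+o(1)}$. Form a
tableau $T^*$ by reducing every displacement greater than $L$ to~$L$. At most $\vol(T)/L$ cells are
changed, so each $T^*$ arises from at most $\exp\{N^{1.72+o(1)}\}$ tableaux~$T$. We bound the number
of choices for $T^*$ separately in the first $k_0$ rows, in the rows after $k_1$, and in each section.

The sum of $e^{-\eps(\text{total})}$ over weakly increasing sequences of non-negative integers of a
given length is at most $\exp\{\sum_d\psi(\eps d)\}\le e^{\zeta(2)/\eps}$. On optimizing~$\eps$, we
see that there are at most $\exp\{2\sqrt{\zeta(2)uv}\}$ ways to choose $u$ such sequences, of given
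lengths, with grand total at most~$v$. We apply this to the displacements in the first $k_0$ rows.
We also apply it to the columns of the part of $T^*$ below row~$k_1$, of which there are
$O(N^{1-\gamma})$ by~\eqref{e:shape}. In both cases the number of choices is $\exp\{O(E)\}$.

Now consider a section $B=(a,a+M]$, and put $g=\max(G_a,N^{3/2-\gamma})$ and
$\eps=\sqrt{\zeta(2)\rho_a/g}$. A cell in row $i$ with displacement $d$ in $T^*$ is counted by
$D_k(T)$ for each $k$ with $i\le k<i+d$. As $d\le L$, the total displacement of $T^*$ in $B$ is at
most
\[
 \sum_{a<k\le a+M+L}G_k\le M(g+N^{1.471}).
\]
The entries in these rows lie in $(a,a+M+L]$. By \ref{K1}, allowing the $L$ extra values multiplies
$Z_B(\eps)$ by at most $\exp\{\sum_dd\,\psi(\eps d)\}=\exp\{O(\eps^{-2})\}$. So by Claim~1, the
logarithm of the number of choices for $T^*$ in $B$ is at most
\[
 \eps M(g+N^{1.471})+\log Z_B(\eps)+O(\eps^{-2})=2M\sqrt{\zeta(2)\rho_ag}+O(MN^{0.725}).
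\]
Since $\sqrt g\le\sqrt{G_a}+N^{3/4-\gamma/2}$, summing over the sections gives the upper bound
in~\eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}.]
We represent the pair by independent random variables and control the two tails of $\Gamma$ one
scale at a time. We then pass to the limit in the middle, and finally show that the limit is unique.

Call $t\in\Z+\frac12$ a \emph{site}, and encode $\lambda$ by the indicator sequence $(\eta_t)$ of the
set $\{\lambda_i-i+\frac12:i\ge1\}$. By Frobenius notation, the partitions of $n$ correspond
exactly to the $0$--$1$ sequences that differ from $1_{t<0}$ in finitely many places and satisfy
\begin{equation}\label{e:con}
 \sum_t(\eta_t-1_{t<0})=0,\qquad\sum_tt(\eta_t-1_{t<0})=n.
\end{equation}
From now on let all $\eta_t$ and $\bar\eta_t$ be independent, each equal to $1$ with probability
$p(t/N)$. The probability of a sequence $\eta$ depends only on the second sum in~\eqref{e:con}, and
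the two sums have means $0$ and $n+O(N)$. Put $X_t=\eta_t-\bar\eta_t$, and for $x\in\Z$ put
\[
 F(x)=\sum_{t>x}\eta_t,\qquad\bar F(x)=\sum_{t>x}\bar\eta_t.
\]
Interpolate linearly, and let $V=F-\bar F$ and $\Gamma(x)=\int_x^\infty V$ as before. Let $\cC$ be the
event that both sequences satisfy~\eqref{e:con}, and $\cD$ the event that $\Gamma\ge0$ on~$\Z$.
Conditioning on $\cC\cap\cD$ gives the random pair in the theorem. We shall study
\[
 Y_n(x)=N^{-3/2}\,\Gamma(Nx).
\]
For $x\in\Z$ we have $\Gamma(x)=\sum_t(t-x)_+X_t$, and on $\cC$ this also equals
$\Gamma^-(x)=\sum_t(x-t)_+X_t$. The map $(\eta_t,\bar\eta_t)\mapsto(1-\bar\eta_{-t},1-\eta_{-t})$
preserves the measure and turns $\Gamma(x)$ into $\Gamma^-(-x)$. It is therefore enough to analyse
the right-hand tail.

For $j\ge1$ let $v_j=Ne^{-j}$, which is the order of the number of 1s beyond~$jN$. Let $A_j$ be the
event that $\Gamma(x)\ge0$ for all integers $x\ge jN$, and let $a_j=\Prb(A_j)$. Note that $A_j$ depends
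only on the sites beyond~$jN$.

{\bf Claim 2:} For each $R\ge0$ there are $c_R>0$ and $v(R)$ such that, if $v_j\ge v(R)$, then with
probability at least $c_R$ we have $V(jN)\ge R\sqrt{v_j}$ and $\Gamma\ge RN\sqrt{v_j}$ on
$[jN,(j+1)N]$.

Let $\tau\le\sqrt{v_j}$ be a constant. Define $\Q$ by multiplying the probability that $\eta_t=1$ by
$1+\tau/\sqrt{v_j}$ for $(j+1)N<t<(j+2)N$. The relative entropy of $\Q$ is $O(\tau^2)$. Under~$\Q$,
the mean of $V(jN)$ is at least $c\tau\sqrt{v_j}$, and the mean of $\Gamma(x)$ is at least
$c\tau N\sqrt{v_j}$ throughout $[jN,(j+1)N]$. The variance of $V(y)$ is $O(Ne^{-y/N})$, uniformly
in~$\tau$. So $|V(jN)-\E_\Q V(jN)|$ has mean $O(\sqrt{v_j})$, and
\[
 \E_\Q\sup_{x\ge jN}|\Gamma(x)-\E_\Q\Gamma(x)|\le\int_{jN}^\infty\E_\Q|V-\E_\Q V|=O(N\sqrt{v_j}).
\]
If $\tau$ is large in terms of~$R$, then by Markov's inequality the event has $\Q$-probability at
least~$\frac12$. The claim now follows from~\ref{K5}.

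The events $A_j$ and the events in Claim~2 are increasing in $\eta$ and decreasing in~$\bar\eta$, so
they are positively correlated by Harris's inequality~\cite{har}. Taking $R=0$ gives
$a_j\ge c_0a_{j+1}$ when $v_j\ge v(0)$. If instead $v_j$ is bounded, then $a_j\ge c$, because both
sequences vanish beyond $jN$ with probability bounded below. So with $J=\lfloor\log N\rfloor$ there is
a constant $C_0$ such that
\begin{equation}\label{e:ratio}
 a_{j+1}\le C_0a_j\quad\text{for all }j\ge1,\qquad a_J\ge1/C_0,\qquad a_1\ge C_0^{-J}\ge N^{-C}.
\end{equation}

We now keep track of the excess at each scale. Let $\Psi=|F-\E F|+|\bar F-\E\bar F|$, and put
\[
 z_j=\frac1{\sqrt{v_j}}\Big(\frac{\Gamma(jN)}N,\,V(jN)\Big),\qquad
 W_j=\frac1{\sqrt{v_j}}\Big(\frac1N\int_{jN}^\infty\Psi+4\Psi(jN)\Big).
\]
Then $z_j=e^{j/2}(Y_n(j),-Y_n'(j))$. For $z=(z^1,z^2)$ write $\|z\|=|z^1|+4|z^2|$, so that
$\|z_j\|\le W_j$.

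{\bf Claim 3:} There is a constant $C$ such that for every fixed $j\ge1$ and $R\ge1$,
\[
 \limsup_{n\to\infty}\Prb\big(W_j>R\text{ or }z_j^1<1/R\bigm|A_1\big)\le CR^{-1/2}.
\]

Let $\Lambda z=e^{-1/2}(z^1+z^2,z^2)$. As $\frac54e^{-1/2}<0.8$, we have $\|\Lambda z\|\le0.8\|z\|$, and
\[
 z_j=\Lambda z_{j+1}+\xi_j,\qquad W_j\le0.8\,W_{j+1}+U_j,\qquad\|\xi_j\|\le U_j.
\]
Here $\xi_j$ and $U_j$ depend only on the sites in $(jN,(j+1)N)$. Explicitly, $U_j$ is $5/\sqrt{v_j}$
times the sum, over the two sequences, of the largest absolute value of a centred partial sum
taken leftwards from $(j+1)N$ within this interval. By the inequalities of Rosenthal and Doob, each
moment of $U_j$ is bounded uniformly for $j\le J$. Each moment of $W_J$ is also bounded, by the
inequalities of Rosenthal and Minkowski. Since $(0.8w+u)^r\le(0.9w)^r+(9u)^r$, for every
sufficiently large $r$ we have
\begin{equation}\label{e:drift}
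 C_0\,\E(0.8w+U_j)^r\le\tfrac12w^r+C_r\qquad\text{for all }w\ge0\text{ and }j\le J.
\end{equation}
As $A_j\subseteq A_{j+1}$, it follows from \eqref{e:ratio} and \eqref{e:drift} that
$\E(W_j^r\mid A_j)\le\frac12\E(W_{j+1}^r\mid A_{j+1})+C_r$. Downward induction from $j=J$ then
gives
\begin{equation}\label{e:mom}
 \E(W_j^r\mid A_j)=O_r(1)\qquad\text{for }1\le j\le J.
\end{equation}

We must also allow for the conditioning on the later scales. For $z\in\R^2$, let $h_j(z)$ be
$a_j/a_1$ times the probability that $\Gamma\ge0$ at all integers in $[N,jN)$, when $\Gamma$ is
continued leftwards from the state $z_j=z$. Then $h_1=1$, the function $h_j$ is increasing in both
coordinates, and
\begin{equation}\label{e:h}
 \Prb(\cE\mid A_1)=\E\big(1_\cE\,h_j(z_j)\bigm|A_j\big)
\end{equation}
for every event $\cE$ determined by the sites beyond~$jN$. Fix $r$ as in \eqref{e:drift}, and put
$R_0=(2C_0+2C_r)^{1/r}$ and $C_1=1/c_{R_0}\ge1$. We show by induction that
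\begin{equation}\label{e:hb}
 h_j(z)\le C_1(1+\|z\|^r)
\end{equation}
for each fixed $j$ and all large~$n$. By Claim~2 and Harris's inequality, given $A_{j+1}$ both
coordinates of $z_{j+1}$ are at least $R_0$ with probability at least~$c_{R_0}$. So \eqref{e:h} gives
$h_{j+1}(R_0,R_0)\le C_1$, which deals with $\|z\|\le R_0$. For $\|z\|>R_0$, the induction hypothesis
and \eqref{e:drift} give
\[
 h_{j+1}(z)\le C_0\,\E h_j(\Lambda z+\xi_j)\le C_1\big(C_0+\tfrac12\|z\|^r+C_r\big)\le C_1\|z\|^r.
\]
This proves \eqref{e:hb}.

By \eqref{e:mom}--\eqref{e:hb} and the Cauchy--Schwarz inequality,
$\Prb(\cE\mid A_1)\le C\,\Prb(\cE\mid A_j)^{1/2}$. Now $\Prb(W_j>R\mid A_j)\le C/R$
by~\eqref{e:mom}. Also $z_j^1\ge0$ on $A_j$, so
\[
 \Prb(z_j^1<1/R\mid A_j)\le C_0\sup_w\Prb\big(w\le\xi_j^1\le w+1/R\big)\le C/R+o(1),
\]
because $\xi_j^1$ is asymptotically normal, with variance bounded below uniformly in~$j$. This
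completes the proof of Claim~3. We write $A_j^-$ and $W_j^-$ for the mirror images of $A_j$ and~$W_j$.

We turn to the middle. For fixed $x<x'$ let $S=\sum_{xN<t<x'N}\eta_t\cdot(1,t)$. Given a vector~$s$,
write $\hat s$ for $s-\E S$ with its two coordinates divided by $N^{1/2}$ and $N^{3/2}$. By the
central limit theorem, $\hat S$ has a non-degenerate Gaussian limit, with density~$q$, say. We need
the local form
\begin{equation}\label{e:llt}
 N^2\,\Prb(S=s)=q(\hat s)+o(1),
\end{equation}
uniformly over the lattice generated by the vectors $(1,t)$.

To prove this, number the sites $1,\dots,d$, which makes the lattice~$\Z^2$. The characteristic
function at $\theta\in[-\pi,\pi]^2$ then has modulus at most $e^{-c\Sigma}$, where
$\Sigma=\sum_{u=1}^d\sin^2((\theta_1+u\theta_2)/2)$. If $|\theta_2|\ge2\pi/d$, summing a geometric
series gives $\Sigma\ge d/4$. If $|\theta_1|+d|\theta_2|\le\pi$, the bound $\sin^2(y/2)\ge y^2/\pi^2$
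gives $\Sigma\ge c(d\theta_1^2+d^3\theta_2^2)$. In the remaining range $\Sigma/d$ is a Riemann sum for
an integral that is bounded below by compactness. Thus
$\Sigma\ge c\min(d,\,d\theta_1^2+d^3\theta_2^2)$ in all cases, and \eqref{e:llt} follows by Fourier
inversion and dominated convergence.

Fix an integer $m\ge1$, and condition on the \emph{outer\/} sites, those with $|t|>mN$. The event $\cC$
then prescribes lattice values $s$ and $\bar s$ for the sums $S$ of the two sequences over the
remaining sites. The outer sites also determine the boundary data $b$ that $(Y_n,Y_n')$ must have
at $\pm m$ on~$\cC$. We call $(\hat s,\hat{\bar s},b)$ the \emph{outer data}. By summation by parts,
and our estimates for the means in \eqref{e:con}, the outer data are $O_m(W_m+W_m^-)+o(1)$.

{\bf Claim 4:} Always $\Prb(\cC\mid\text{outer sites})=O_m(N^{-4})$. Suppose the outer data converge,
and that the limiting values of $Y_n(\pm m)$ are positive. Then $N^4\,\Prb(\cC\mid\text{outer sites})$
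has a positive limit. Given also~$\cC$, the probability that $\Gamma\ge0$ at all integers in
$[-mN,mN]$ has a positive limit. Given this event as well, $Y_n$ converges in law in $C^1[-m,m]$ to
the positive bridge with the limiting boundary data.

The statements about the probability of $\cC$ follow from \eqref{e:llt}. Let $B_n(x)$ be the
interpolated sum of $N^{-1/2}(\eta_t-\E\eta_t)$ over $-mN<t<Nx$. Without conditioning, $B_n$ converges
to a Gaussian process $B$ with independent increments and variance measure $p(1-p)\,dx$. Now condition
on $S=s$, and fix $x'<m$. By \eqref{e:llt} for the sites in $(x'N,mN)$, the law of $B_n$ on $[-m,x']$
has a density, with respect to the unconditioned law, that is uniformly within $o(1)$ of a bounded
continuous function of the path. This function is the corresponding density for $B$ conditioned on
$(\int dB,\int x\,dB)=\lim\hat s$. Leaving out the sites in $(-mN,0)$ instead shows in the same way
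that the increments on $[0,m]$ are tight. So $B_n$ converges on all of $[-m,m]$ to the conditioned
process. The same holds, independently, for~$\bar\eta$. As $B-\bar B$ is independent of $B+\bar B$, it
follows that given $\cC$ the function $Y_n$ converges to the bridge with the limiting boundary data.

The function $\phi(x)=(m^2-x^2)^2$ lies in the Cameron--Martin space of this bridge. So the bridge
can be written as
\begin{equation}\label{e:cm}
 Y_0+\chi\phi,
\end{equation}
where $\chi$ is a non-degenerate Gaussian variable independent of~$Y_0$. Since $Y_0(\pm m)>0$, this
function is positive for all large~$\chi$, and has minimum exactly $0$ for at most one value
of~$\chi$. Thus the bridge is positive with positive probability, and almost surely its minimum is
not~$0$. Claim~4 follows. The argument based on \eqref{e:cm} applies to a bridge on any interval, and
it also shows that the positive bridge depends continuously on its boundary data.

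By passing to subsequences, we see that Claim~4 holds uniformly when the outer data lie in a compact
set on which the boundary values are positive. Take $m=1$. By Claim~3, given $A_1\cap A_1^-$ the outer
data lie in a fixed set of this kind with probability at least~$\frac12$. Hence
\begin{equation}\label{e:den}
 \Prb(\cC\cap\cD)\ge cN^{-4}\,\Prb(A_1\cap A_1^-)=cN^{-4}a_1^2\ge N^{-C}.
\end{equation}
As $\cC\cap\cD\subseteq A_1\cap A_1^-$, the first part of Claim~4 now gives
\begin{equation}\label{e:dom}
 \Prb(\cE\mid\cC\cap\cD)\le C\,\Prb(\cE\mid A_1\cap A_1^-)
\end{equation}
for every event $\cE$ determined by the sites with $|t|>N$.

We can now prove regularity. We have $\E F(x)=\varphi(x)+O(1)$, and $F(x)$ has variance $O(N)$. By
Bernstein's inequality, with probability $1-\exp\{-\Omega((\log N)^2)\}$ we have
$|F(x)-\varphi(x)|\le\sqrt N\log N$ for all integers $|x|\le\ell$. With a probability of the same form,
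$\eta_t=1_{t<0}$ whenever $|t|>\ell$. The same holds for~$\bar\eta$. On $\cC$ these events imply that
both partitions are regular, and by \eqref{e:den} they still have probability $1-o(1)$ given
$\cC\cap\cD$.

From here on we condition on $\cC\cap\cD$. By \eqref{e:dom} and Claim~3, for each $m$ the outer data
are tight, and $Y_n(\pm m)$ is bounded away from $0$ in probability. So by Claim~4 the sequence $Y_n$ is
tight in $C^1[-m,m]$ for every~$m$. Moreover, its conditional law on $[-m,m]$, given the outer sites,
is asymptotically that of the positive bridge. Since the outer sites determine $Y_n$ outside $(-m,m)$,
every subsequential limit satisfies~(i). It satisfies (ii) because the constants in Claim~3 and
\eqref{e:dom} do not depend on~$j$. Thus every subsequential limit is admissible.

To prove uniqueness, let $\nu_1$ and $\nu_2$ be admissible laws and let $0<\eps<\frac12$. Write
$y_j=e^{|j|/2}(Y(j),Y'(j))$, and let $\cE_m$ be the event that $y_{\pm m}$ and $y_{\pm(m+1)}$ all lie in
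a set~$\cK$. By (ii) we can choose a compact $\cK\subset(0,\infty)\times\R$ such that $\cE_m$ has
probability at least $1-\eps$ under both laws, for every~$m$. For a free function the pair $(Y,Y')$ is a
Markov process. So by~(i), given $Y$ outside $(-m-1,m+1)$, the density of $(y_{-m},y_m)$ is proportional
to
\[
 k^-_m(y_{-m-1},y_{-m})\,k^0_m(y_{-m},y_m)\,k^+_m(y_m,y_{m+1}).
\]
Each factor is a Gaussian transition density times the probability that the corresponding bridge is
positive. After multiplying $Y$ by $e^{m/2}$, the variance per unit length at $\pm(m+x)$ converges
uniformly to $2e^{-x}$ for $0\le x\le1$. By compactness, $k_m^\pm$ is therefore bounded above and below on
$\cK^2$ by positive constants that do not depend on~$m$. It follows that given $\cE_m$, under either law,
the density of $(y_{-m},y_m)$ is within a constant factor of $k_m^0/\int_{\cK^2}k_m^0$. Using (i) again,
\[
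 \nu_1(\cE)\le\eps+C_\eps\,\nu_2(\cE)
\]
for all $m$ and all events $\cE$ that depend only on the restriction of $Y$ to $[-m,m]$. By
approximation this holds for all events. As $\eps$ is arbitrary, $\nu_1$ is absolutely continuous with
respect to~$\nu_2$.

Suppose that $\nu=\nu_1-\nu_2$ is non-zero, and let $\nu^+$ and $\nu^-$ be its positive and negative
parts. Condition (i) says that a law is invariant under the Markov kernel $\Pi_m$ that resamples $Y$ on
$[-m,m]$ as a positive bridge. From $\nu\Pi_m=\nu$ we get $\nu^\pm\Pi_m\ge\nu^\pm$, and equality holds
since the masses agree. Also $\nu^+\le\nu_1$ and $\nu^-\le\nu_2$. So $\nu^+$ and $\nu^-$, when
normalized, are admissible and mutually singular, which contradicts the previous paragraph. Hence the
admissible law is unique, and $Y_n$ converges in law to~$Y$, locally in~$C^1$.

Finally, we identify the limit of the sum in Theorem~\ref{t:1}. Let $x(y)=-\log(e^y-1)$ and fix
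$\eps>0$. For regular partitions and $\eps\le k/N\le1/\eps$, both $(\lambda_k-k)/N$ and $(\mu_k-k)/N$
equal $x(k/N)+o(1)$, by \eqref{e:shape}. So by \eqref{e:sand} and the tightness of~$Y_n$,
\[
 N^{-3/2}G_k=Y_n(x(k/N))+o(1)
\]
in probability, uniformly over these~$k$. The remaining $k$ contribute
$O(\eps+e^{-1/2\eps})(\sup Y_n)^{1/2}$ to $N^{-7/4}\sum_ke^{-k/2N}\sqrt{G_k}$. The variables $\sup Y_n$
are tight, since $Y_n\le W_1+W_1^-$ outside $[-1,1]$. In particular $Y$ is almost surely bounded.
Letting $\eps\to0$, we obtain
\[
 N^{-7/4}\sum_{k\ge1}e^{-k/2N}\sqrt{G_k}\ \longrightarrow\ \int_0^\infty e^{-y/2}\sqrt{Y(x(y))}\,dy
 =\int_{-\infty}^\infty p(x)\sqrt{(1-p(x))Y(x)}\,dx
\]
in distribution, where we used $e^{-y}=1-p(x)$ and $dy=-p(x)\,dx$. Theorem~\ref{t:1} now gives the
stated limit for $\log K_{\lambda\mu}$. The integral is finite and positive because $Y$ is bounded and
positive. To see that it has no atoms, condition on $Y$ outside $(-1,1)$ and on $Y_0$ in \eqref{e:cm}.
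Then $\chi$ has a density, and the integral is a strictly increasing function of~$\chi$.
\end{proof}

\end{document}
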